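\documentclass[12pt, leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cE}{\mathcal{E}}
\allowdisplaybreaks

\title{A limit law for the largest common subtree of critical random trees with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the largest common subtree of two independent critical Bienaym\'e--Galton--Watson trees conditioned to have $n$ vertices, when the offspring laws have power tails with indices in $(1,2)$.

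If the trees have the same offspring law, we prove that the size of this subtree is asymptotic in probability to the smaller of the two maximal degrees, multiplied by a deterministic slowly varying factor. This yields an explicit non-degenerate limit law. The factor solves a functional equation of Mahler's type asymptotically, and we compute it up to $(\log n)^{o(1)}$. For two different laws, with possibly different indices, we show that the ratio of the size to the smaller maximal degree is $\exp(\Theta((\log\log n)^2))$.

These results answer a conjecture of Angel, Atamanchuk, Brandenberger, Donderwinkel and Khanfir \cite{ABDK}. The conjectured order of magnitude fails for every pair of indices in $(1,2)$. For a common offspring law, a random limit does exist once the normalisation is corrected.
\end{abstract}

\section{Introduction}
In this article we find the limit law for the size of the largest common subtree of two independent critical Bienaym\'e--Galton--Watson trees with the same offspring law of infinite variance. The trees, $\tau_n$ and $\tau'_n$, are conditioned to have $n$ vertices, and $\LCS(\tau_n,\tau_n')$ is the largest number of vertices of a tree that is isomorphic to a subgraph of each.

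Our first result concerns the optimal way of pairing $K$ unconditioned trees with $k\le K$ others, when a pair is worth the size of its largest common rooted subtree. We prove that the expected total is $(k+o(K))G(K)$ for a slowly varying function $G$, whose growth we determine. Our second result is that, to first order, a largest common subtree of $\tau_n$ and $\tau'_n$ is obtained by identifying their vertices of maximal degree and solving this assignment problem for the subtrees above them. The limit law follows. A third result gives two-sided bounds when the offspring laws differ.

Common substructures of random trees were first studied in phylogenetics, through the maximum agreement subtree of leaf-labelled binary trees; see Bryant, McKenzie and Steel \cite{BMS}, Aldous \cite{Aldous}, and Budzinski and S\'enizergues \cite{BS}. There, paths may be contracted. In the present problem graph distances must be preserved exactly. For uniform attachment trees, B\"aumler et al.\ \cite{UA} have recently shown that there is a common subtree with at least $n^{0.83}$ vertices.

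The closest work to ours is that of Angel, Atamanchuk, Brandenberger, Donderwinkel and Khanfir \cite{ABDK}, who initiated the subject for conditioned Bienaym\'e--Galton--Watson trees. When one offspring law has a finite second moment and the other a finite moment of some order larger than two, they proved that $n^{-1/2}\LCS(\tau_n,\tau'_n)$ converges in distribution. The limit is a multiple of the length of the longest common tripod of two Brownian trees. They also gave examples with finite variance in which $\LCS(\tau_n,\tau'_n)$ exceeds $\sqrt n$ by a power of $\log n$. For heavy tails with indices $\alpha\le\alpha'$, they conjectured that $\LCS(\tau_n,\tau'_n)$ has the order of the smaller of the two maximal degrees, and that $n^{-1/\alpha'}\LCS(\tau_n,\tau'_n)$ has a random limit.

We show that the ratio of $\LCS(\tau_n,\tau'_n)$ to the smaller maximal degree grows faster than any power of $\log n$. For a common offspring law, however, that degree carries all of the randomness. The mechanism, and the ideas that we take from \cite{ABDK}, are discussed in Section~\ref{sec:discussion}.

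\section{Random trees and their common subtrees}

\subsection{Bienaym\'e--Galton--Watson trees}
Let $t$ be a finite rooted ordered tree. For a vertex $u$ we write $|u|$ for its depth, $k_u$ for its number of children, which we call its degree, and $t_u$ for the subtree formed by $u$ and its descendants. The number of vertices of $t$ is $\#t$ and its height is $\hgt(t)$. Put
\[
\Delta(t)=\max_{u\in t}k_u,\qquad \sigma(t)=\Delta(t)\vee1 .
\]
The \emph{hub} of $t$ is the first vertex of degree $\Delta(t)$ in depth-first order, and $h(t)$ is its depth. A path is \emph{downward} if each of its vertices after the first is a child of the previous one.

Let $T$ be a Bienaym\'e--Galton--Watson tree with offspring law $\mu$, let $\xi$ have law $\mu$, and let $\tau_n$ be $T$ conditioned on $\#T=n$. Primed symbols refer to independent objects built from a second law $\mu'$.

\subsection{Common subtrees and matchings}\label{sec:common}
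A \emph{common subtree} of $t$ and $t'$ is an unrooted, unordered tree $S$ together with embeddings of $S$ as a subgraph of $t$ and of $t'$. We regard its vertices as pairs $(u,u')$. It is \emph{rooted at} its vertex $(v,v')$ if its images lie in $t_v$ and $t'_{v'}$. The largest size of a common subtree is $\LCS(t,t')$. The largest size of one rooted at the two roots is $\sR(t,t')$. Every vertex of a subtree of the latter kind satisfies $|u|=|u'|$.

A general common subtree $S$ has a unique vertex closest to the root of $t$, and a unique vertex closest to the root of $t'$. We call the path between them the \emph{axis} of $S$. It is a downward path in $t$, and its reversal is a downward path in $t'$. Each branch of $S$ that leaves the axis at $(u,u')$ is rooted at a pair formed by a child of $u$ and a child of $u'$.

A \emph{matching} between forests $(t_i)_{i\le K}$ and $(t'_j)_{j\le k}$ is a set of pairs $(t_i,t'_j)$ in which no index $i$ and no index $j$ is repeated. Its \emph{value} is the sum of $\sR(t_i,t_j')$ over its pairs, and its $r$-truncated value is the sum of $\sR(t_i,t'_j)\wedge r$. For $u\in t$ and $u'\in t'$, let $M^r(u,u')$ be the largest $r$-truncated value of a matching between the subtrees at the children of $u$ and those at the children of $u'$. Clearly
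\begin{equation}\label{eq:lowerM}
\LCS(t,t')\ge M^r(u,u').
\end{equation}
For $K$ independent copies of $T$ and $k$ independent copies of $T'$, let $F(K,k)$ be the expected largest value of a matching, and $F^r(K,k)$ the expected largest $r$-truncated value. Both are non-decreasing in $K$ and $k$. Arguments that are not integers are rounded down. Finally, set
\[
G(x)=F(x,x)/x,\qquad x\ge1 .
\]

\section{Assumptions and main results}
We work under the following hypotheses. The first two are in force throughout.

\begin{description}
\item[(H1)] The laws $\mu$ and $\mu'$ have mean one, and the support of each has greatest common divisor one.
\item[(H2)] There are $1<\alpha\le\alpha'<2$ and $a,a'>0$ such that, as $x\to\infty$,
\[
\bar\mu(x):=\mu((x,\infty))\sim ax^{-\alpha},\qquad \mu'((x,\infty))\sim a'x^{-\alpha'} .
\]
\end{description}

\begin{remark}
Two known facts about maximal degrees enter our statements. By Bertoin \cite{Bertoin},
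\begin{equation}\label{eq:bertoin}
\PP(\Delta(T)>x)\sim\beta/x,\qquad x\to\infty,
\end{equation}
where $\beta>0$ depends only on $\alpha$. Indeed, $q=\PP(\Delta(T)>x)$ solves $1-q=\EE[(1-q)^\xi;\xi\le x]$, and letting $x\to\infty$ shows that $\beta$ is the unique positive root of
\[
\int_0^1(\e^{-\beta y}-1+\beta y)\frac{\dd y}{y^{1+\alpha}}+\frac{\beta}{\alpha-1}=\frac1\alpha .
\]
Next, Duquesne's invariance principle for the {\L}ukasiewicz path of $\tau_n$ \cite{Duq} gives
\begin{equation}\label{eq:duq}
n^{-1/\alpha}\Delta(\tau_n)\longrightarrow\Delta_*\quad\text{in distribution.}
\end{equation}
Here $\Delta_*\in(0,\infty)$ is the largest jump of the excursion of unit duration of the centred, spectrally positive stable process whose L\'evy measure has tail $ax^{-\alpha}$.
\end{remark}

\begin{description}
\item[(H3)] The two offspring laws coincide, $\mu=\mu'$.
\end{description}

Our first theorem describes the assignment problem. It involves the entire function
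\[
\cE(x)=\sum_{j\ge0}\frac{x^j}{j!\,\alpha^{j(j+1)/2}},\qquad\text{which solves}\quad \cE(x)=1+\int_0^{x/\alpha}\cE(y)\dd y .
\]

\begin{theorem}[Value of the optimal matching]\label{thm:match}
Suppose that (H1)--(H3) hold. Then $G$ is finite and slowly varying and, as $K\to\infty$,
\begin{equation}\label{eq:min}
\max_{0\le k\le K}|F(K,k)-kG(K)|=o(KG(K)).
\end{equation}
Moreover,
\begin{equation}\label{eq:G}
G(K)\sim\beta\int_1^{K^{1/\alpha}}G(x)\frac{\dd x}{x}\qquad\text{and}\qquad G(K)=\cE(\beta\log K)\,(\log K)^{o(1)} .
\end{equation}
\end{theorem}

The same function $G$ normalises the largest common subtree.

\begin{theorem}[Limit law]\label{thm:limit}
Suppose that (H1)--(H3) hold. Then, as $n\to\infty$,
\[
\frac{\LCS(\tau_n,\tau'_n)}{(\Delta(\tau_n)\wedge\Delta(\tau'_n))\,G(n^{1/\alpha})}\longrightarrow1\quad\text{in probability.}
\]
Consequently, with $\Delta'_*$ an independent copy of $\Delta_*$,
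\[
\frac{\LCS(\tau_n,\tau'_n)}{n^{1/\alpha}G(n^{1/\alpha})}\longrightarrow\Delta_*\wedge\Delta_*'\quad\text{in distribution.}
\]
Writing $\ell=\log\log n$, the normalisation satisfies
\begin{equation}\label{eq:expansion}
\log G(n^{1/\alpha})=\frac{\ell^2}{2\log\alpha}-\frac{\ell\log\ell}{\log\alpha}+\left(\frac{1+\log(\beta\log\alpha)}{\log\alpha}-\frac32+o(1)\right)\ell .
\end{equation}
\end{theorem}

Without (H3) we obtain the order of the logarithm of the correction.

\begin{theorem}[Different offspring laws]\label{thm:general}
Suppose that (H1) and (H2) hold. There is $C<\infty$ such that, for every $\varepsilon>0$, with probability tending to one,
\[
\frac{1-\varepsilon}{2\log\alpha}(\log\log n)^2\le\log\frac{\LCS(\tau_n,\tau'_n)}{\Delta(\tau_n)\wedge\Delta(\tau'_n)}\le C(\log\log n)^2 .
\]
In particular, $\LCS(\tau_n,\tau'_n)=n^{1/\alpha'+o(1)}$ and $n^{-1/\alpha'}\LCS(\tau_n,\tau'_n)\to\infty$ in probability.
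\end{theorem}

\section{Discussion of results and examples}\label{sec:discussion}
Here is the heuristic behind \eqref{eq:G}. Among $K$ copies of $T$, about $\beta K\,\dd x/x^2$ have a hub of degree in $\dd x$, and the depths of these hubs are spread over a range of order $x^{\alpha-1}$. Two hubs can be identified only if their depths agree exactly. Nearly all of them therefore find a partner when $K/x\gg x^{\alpha-1}$, and few do when $K/x\ll x^{\alpha-1}$. Each identified pair of hubs poses the same problem with $x$ in place of $K$, and is worth $xG(x)$. Summing over $x\le K^{1/\alpha}$ gives \eqref{eq:G}. Equations of this type, and the series $\cE$, are familiar from Mahler's partition problem \cite{Mahler, dB}.

The main task is to show that nothing else contributes at first order. We begin by proving that a rooted common subtree of $\tau_n$ and $\tau_n'$ has Horton--Strahler number $O(\log\log n)$, although that of each tree is of order $\log n$ \cite{Khanfir}. This bounds all sizes up to a factor $n^{o(1)}$, so that every polynomially small effect may be discarded. Three ideas used here come from \cite{ABDK}: squaring a small probability at a branch point, following the heaviest branch of a common subtree, and observing that distances between special vertices seldom repeat in two independent trees. The minimum in the limit law needs a separate contraction argument, Lemma~\ref{lem:off}.

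We do not prove a limit law when $\mu\ne\mu'$, nor that the lower bound of Theorem~\ref{thm:general} is sharp in that case.

\bigskip

\noindent{\bf Stable offspring laws:} The generating function $s+(1-s)^\alpha/\alpha$ defines a law $\mu_\alpha$ that satisfies (H1) and (H2) with $a=1/(\alpha^2\Gamma(-\alpha))$. Theorem~\ref{thm:limit} applies to two trees with this law.

\bigskip

\noindent{\bf Two stable laws with different indices:} For $\mu_\alpha$ and $\mu_{\alpha'}$ with $\alpha<\alpha'$, Theorem~\ref{thm:general} confirms the exponent $1/\alpha'$ predicted in \cite{ABDK}. This exponent is set by the lighter tail, whereas our lower bound on the correction is set by the heavier one.

\section{Preliminaries}
Only (H1) and (H2) are assumed in this section. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend on the offspring laws and on parameters that have been fixed.

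\subsection{Estimates for one tree}
We state everything for $T$; the same holds for $T'$ with $\alpha'$ in place of $\alpha$. For $D\ge1$ let $m_D=\EE[\xi;\xi\le D]$. By (H2),
\[
cD^{1-\alpha}\le1-m_D\le CD^{1-\alpha},\qquad\EE[\xi^2;\xi\le D]\le CD^{2-\alpha}.
\]
Call a vertex \emph{$D$-accessible} if all its strict ancestors have degree at most $D$. The branching property gives, for $\phi\ge0$,
\begin{equation}\label{eq:m21}
\EE\sum_{u\ D\text{-accessible},\,|u|=h}\phi(T_u)=m_D^h\,\EE[\phi(T)],\qquad\sum_{h\ge0}m_D^h\le CD^{\alpha-1}.
\end{equation}
The $D$-accessible vertices form a branching tree with offspring variable $\xi\mathbf 1_{\{\xi\le D\}}$, which is all of $T$ when $\sigma(T)\le D$. The size of that tree has second moment at most $CD^{2-\alpha}(1-m_D)^{-3}$. Hence
\begin{equation}\label{eq:basic}
\PP(\sigma(T)>x)\le C/x,\qquad\EE[\#T;\sigma(T)\le D]\le CD,\qquad\EE[(\#T)^2;\sigma(T)\le D]\le CD^3 .
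\end{equation}
In particular, by the Cauchy--Schwarz inequality, any event $\mathcal A\subset\{\sigma(T)\le D\}$ satisfies
\begin{equation}\label{eq:CS}
\EE[\#T;\mathcal A]\le CD^{3/2}\PP(\mathcal A)^{1/2}.
\end{equation}

We quote Slack's estimate for the survival probability \cite{Slack},
\begin{equation}\label{eq:slack}
ch^{-1/(\alpha-1)}\le\PP(\hgt(T)\ge h)\le Ch^{-1/(\alpha-1)},\qquad h\ge1 .
\end{equation}
Dwass's formula \cite{Dwass} and Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} give the first assertion below. The local limit theorem for sums of independent copies $\#T_i$ of $\#T$ then gives the second:
\begin{equation}\label{eq:llt}
\PP(\#T=n)\sim cn^{-1-1/\alpha},\qquad\sup_m\PP(\#T_1+\dots+\#T_k=m)\le Ck^{-\alpha}.
\end{equation}

We also need a two-point version of \eqref{eq:m21}. For $A,B\subset[0,D]$ and $d\ge1$, let $N_d(A,B)$ count the pairs $(u,v)$ of $D$-accessible vertices at distance $d$ such that $v$ is not an ancestor of $u$, $k_u\in A$ and $k_v\in B$. Pairs in which $u$ is an ancestor of $v$ contribute at most $CD^{\alpha-1}\cdot D\mu(A)\,m_D^{d-1}\mu(B)$ to the mean. The others contribute at most $CD^{\alpha-1}\cdot D^{2-\alpha}\,d\,m_D^{d-2}\mu(A)\mu(B)$, as one sees by summing over the last common ancestor. Since $d\,m_D^{d/2}\le CD^{\alpha-1}$, we obtain for large $D$
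\begin{equation}\label{eq:two}
\EE N_d(A,B)\le CD^\alpha m_D^{d/2}\mu(A)\mu(B).
\end{equation}

The \emph{gap} $\gamma(t)$ is $\Delta(t)$ minus the largest degree of a vertex other than the hub. It is zero if $\#t=1$.

\begin{lemma}\label{lem:hub}
(i) For large $x$ and all integers $0\le h\le x^{\alpha-1}$,
\[
\PP(x<\Delta(T)\le2x,\ h(T)=h)\ge cx^{-\alpha}.
\]
(ii) We have
\[
\lim_{\delta\to0}\limsup_{x\to\infty}x\,\PP\big(\hgt(T)>x^{\alpha-1}/2,\ \gamma(T)<\delta x\big)=0 .
\]
(iii) Given $h(T)$ and $\Delta(T)=d$, the subtrees at the children of the hub are independent copies of $T$ conditioned on $\Delta\le d$. They can thus be coupled with independent unconditioned copies, so that they agree with every copy for which $\Delta\le d$.
\end{lemma}

\begin{proof}
Let $q=\PP(\Delta(T)>x)\le C/x$. The probability that exactly one vertex has degree above $x$, and that it has depth $h$ and degree at most $2x$, is
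\[
\EE[\xi(1-q)^{\xi-1};\xi\le x]^h\,\EE[(1-q)^\xi;x<\xi\le2x]\ge(1-Cx^{1-\alpha})^h\,cx^{-\alpha}.
\]
This proves (i).

For (ii), fix $s\in(0,1)$ and $\delta<s/4$, and put $h=\lfloor x^{\alpha-1}/4\rfloor$. By \eqref{eq:m21} and \eqref{eq:slack},
\[
\PP(\hgt(T)\ge2h,\ \Delta(T)\le sx)\le m_{sx}^h\PP(\hgt(T)\ge h)\le C\exp(-cs^{1-\alpha})/x,
\]
while $\PP(\Delta(T)>x/s)\le Cs/x$. In the remaining case, $\gamma(T)<\delta x$ forces two vertices with degrees in $(sx/2,x/s]$ that differ by less than $\delta x$. By \eqref{eq:two} with $D=x/s$, summed over $d$, this has probability at most
\[
C(x/s)^{2\alpha-1}\bar\mu(sx/2)\sup_{sx/2<k\le x/s}\mu((k-\delta x,k+\delta x))\le(C_s\delta+o(1))/x .
\]
Let $x\to\infty$, then $\delta\to0$, and then $s\to0$.

For (iii), note that the event that a given vertex is the hub and has degree $d$ constrains each subtree at its children only through the condition $\Delta\le d$.
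\end{proof}

Next we control what hangs off a path. For a vertex $u$ of $t$, list the numbers $\sigma(t_v)$, over the children $v$ of $u$, as $\sigma_1\ge\sigma_2\ge\cdots$, padded with zeros. Put
\[
w(u)=\sum_{i\ge2}\sigma_i,\qquad z(u)=1\vee k_u\vee\sigma_2 .
\]
If $u$ lies on a downward path $P$, its \emph{side trees} are the subtrees at those children of $u$ that are not on $P$. Let $z_P(u)$ be the largest of $1$, $k_u$ and the values of $\sigma$ on these side trees. Then $z(u)\le z_P(u)\le\sigma(t_u)$. For the root $\varnothing$ of $T$ and $x\ge1$,
\begin{equation}\label{eq:ztail}
\PP(z(\varnothing)>x)\le\bar\mu(x)+\EE[\xi^2;\xi\le x]\,\PP(\sigma(T)>x)^2\le Cx^{-\alpha}.
\end{equation}
Write $\lambda=(\log D)^4$. We call $t$ \emph{$D$-regular} if $\sigma(t)\le D$ and the following hold.
\begin{description}
\item[(R1)] Every vertex satisfies $w(u)\le\lambda z(u)$.
\item[(R2)] For every downward path $P$, starting at $v$ say, and every $x\ge1$,
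\[
\sum_{u\in P}z_P(u)\wedge x\le\lambda\,\sigma(t_v)^{\alpha-1}x^{2-\alpha}.
\]
\end{description}

\begin{lemma}\label{lem:reg}
For large $D$, the probability that $\sigma(T)\le D$ and $T$ is not $D$-regular is at most $\exp(-(\log D)^2)$.
\end{lemma}

\begin{proof}
We use the following Chernoff bound: a sum of independent $[0,1]$-valued variables with total mean $m$ exceeds $s$ with probability at most $\e^{2m-s}$. By \eqref{eq:m21}, it suffices to bound the probability of a failure at the root by $\exp(-c(\log D)^3)$.

If (R1) fails at the root, then the integer $x=z(\varnothing)\le D$ satisfies $k_\varnothing\le x$ and $\sum_i(\sigma_i\wedge x)/x>\lambda$. A sum of $x$ independent copies of $(\sigma(T)\wedge x)/x$ has mean at most $C\log D$. This failure therefore has probability at most $D\e^{-\lambda/2}$.

For (R2), it is enough to treat integers $1\le x\le B\le D$, with $B=\sigma(T)$ and with $\lambda/2$ in place of $\lambda$. Let $h_B=\lceil(\log D)^3B^{\alpha-1}\rceil$. The probability that $\sigma(T)\le B$ and $\hgt(T)\ge h_B$ is at most $m_B^{h_B}\le\exp(-c(\log D)^3)$. For $h<h_B$ we use the spine decomposition \cite{LPP}, in which the degrees along a path of length $h$ are independent and size-biased, and the side trees are independent copies of $T$. The last vertex of the path contributes at most $x$ to the sum. So the expected number of offending paths of length $h$ is at most
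\[
\PP\Big(1+\sum_{i=1}^h\frac{Z_i\wedge x}{x}>\frac\lambda2(B/x)^{\alpha-1}\Big),
\]
where the $Z_i$ are independent and, for $y\ge1$,
\[
\PP(Z_i>y)\le\EE[\xi;\xi>y]+\EE[\xi^2;\xi\le y]\,\PP(\sigma(T)>y)\le Cy^{1-\alpha}.
\]
The sum over $i$ has mean at most $C(\log D)^3(B/x)^{\alpha-1}$, so the probability is at most $\e^{-\lambda/4}$. Summing over $x$, $B$ and $h$ finishes the proof.
\end{proof}

\subsection{Estimates for two trees}
The \emph{Horton--Strahler number} of a rooted tree is $0$ for a single vertex. Otherwise it is the largest of the numbers of the subtrees at the children of the root, increased by one if this maximum is attained at least twice. We use two immediate consequences. A tree with number at least $j+1$ has a vertex with two children whose subtrees have number at least $j$. In any tree, the vertices whose subtrees have the same number as the whole tree form a downward path from the root.

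\begin{lemma}\label{lem:HS}
There is $C_0$ such that, for large $N$ and all $1\le D\le N$, the following event has probability at most $N^{-20}$: $\sigma(T)\vee\sigma(T')\le D$, and some common subtree of $T$ and $T'$, rooted at some pair of vertices, has Horton--Strahler number larger than $J_N:=\lceil C_0\log\log N\rceil$.
\end{lemma}

\begin{proof}
Let $p_j$ be the probability that some common subtree rooted at the two roots has number at least $j$. Since $T$ is finite, $p_j\to0$. Let $B$ and $B'$ be powers of two, and intersect the event defining $p_{j+1}$ with $\{B/2<\sigma(T)\le B,\ B'/2<\sigma(T')\le B'\}$. By \eqref{eq:basic}, the intersection has probability at most $C/(BB')$. It also requires vertices $u$ and $u'$ of equal depth, with two disjoint pairs of children that each realise the event defining $p_j$. By \eqref{eq:m21}, its probability is therefore at most
\[
C\sum_{h\ge0}(m_Bm'_{B'})^hB^{2-\alpha}B'^{\,2-\alpha'}p_j^2\le C(BB')^{(3-\alpha)/2}p_j^2 .
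\]
Here we bounded the sum by the geometric mean of $CB^{\alpha-1}$ and $CB'^{\,\alpha'-1}$.

As $\alpha>1$, we may choose $s$ with $1/2<s<2/(5-\alpha)$. The geometric mean of the two bounds, with weights $1-s$ and $s$, is $C(BB')^{-c}p_j^{2s}$. Summing over $B$ and $B'$ gives $p_{j+1}\le Cp_j^{2s}$. Since $2s>1$ and $p_j\to0$, we deduce that $p_j\le\exp(-\e^{cj})$ for large $j$. By \eqref{eq:m21}, the event in the statement has probability at most $CD^2p_{J_N}$, which is at most $N^{-20}$ if $C_0$ is large.
\end{proof}

For large $D\le N$, call $(t,t')$ \emph{$(D,N)$-tame} if both trees are $D$-regular, each for its own index, and every rooted common subtree has Horton--Strahler number at most $J_N$. Set
\begin{equation}\label{eq:Q}
Q=(3\lambda^2)^{J_N+2},\qquad\text{so that}\quad\log Q\le C\log\log D\cdot\log\log N,
\end{equation}
and let $\rho=(2-\alpha)^2$.

\begin{lemma}\label{lem:size}
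Let $S$ be a common subtree of a $(D,N)$-tame pair $(t,t')$.

(i) We have $\#S\le Q(\sigma(t)\wedge\sigma(t'))$.

(ii) If $1\le y\le D$ and $z(u)\wedge z(u')\le D/y$ at every vertex of $S$, then $\#S\le Q^4Dy^{-\rho}$.
\end{lemma}

\begin{proof}
Let $P=(u_0,\dots,u_h)$ be a downward path in $t$. The sum of $\sigma$ over the side trees at $u_i$ is at most $w(u_i)+\sigma(t_{u_i})-\sigma(t_{u_{i+1}})$, where the last term is absent for $i=h$. By (R1), and (R2) with $x=\sigma(t_{u_0})$,
\begin{equation}\label{eq:path}
\#P+\sum_{\text{side trees }t_v}\sigma(t_v)\le(\lambda+\lambda^2+1)\sigma(t_{u_0})\le3\lambda^2\sigma(t_{u_0}).
\end{equation}
A subtree rooted at $v$ with Horton--Strahler number $j$ consists of a downward path from $v$ and of branches with smaller numbers. By \eqref{eq:path} and induction, it has at most $(3\lambda^2)^{j+1}\sigma(t_v)$ vertices. The same is true in $t'$. Thus a common subtree rooted at $(v,v')$ has size at most
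\begin{equation}\label{eq:rooted}
(3\lambda^2)^{J_N+1}\big(\sigma(t_v)\wedge\sigma(t'_{v'})\big).
\end{equation}
One more application of \eqref{eq:path}, to the axis of $S$, gives (i).

For (ii), put $x=D/y$. Consider any collection of branches of $S$ at $(u,u')$ that are rooted at pairs of children of $u$ and $u'$. The sum of a list of numbers minus its maximum is non-decreasing in each entry. Hence, by \eqref{eq:rooted} and (R1), all these branches but the largest have total size at most
\begin{equation}\label{eq:light}
Q\big(w(u)\wedge w(u')\big)\le Q\lambda\big(z(u)\wedge z(u')\big)\le Q\lambda\,(z(u)\wedge x).
\end{equation}
If $S$ is rooted, follow from its root the path that always enters a largest branch. Summing \eqref{eq:light} along this path and using (R2), we find that
\[
\#S\le x_1:=2Q\lambda^2D^{\alpha-1}x^{2-\alpha}\le Q^2Dy^{\alpha-2}.
\]
In general, let $P$ be the axis of $S$. The largest branch that leaves it at $(u,u')$ is rooted, so it has size at most $x_1\wedge Qz_P(u)$. The others obey \eqref{eq:light}. Two applications of (R2) now give
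\[
\#S\le x_1+Q\lambda D^{\alpha-1}x_1^{2-\alpha}\le Q^4Dy^{-\rho}.\qedhere
\]
\end{proof}

Finally, call $(t,t')$ \emph{$(r,N)$-balanced} if, for all $u\in t$ and $u'\in t'$,
\[
|M^r(u,u')-F^r(k_u,k_{u'})|\le\frac{F^r(k_u,k_{u'})}{\log N}+r(\log N)^3 .
\]

\begin{lemma}\label{lem:conc}
For large $N$, all $1\le D\le N$ and all $r\ge1$, the probability that $\sigma(T)\vee\sigma(T')\le D$ and $(T,T')$ is not $(r,N)$-balanced is at most $N^{-20}$.
\end{lemma}

\begin{proof}
We use an inequality of McDiarmid and Reed \cite{MR}. Let $Z\ge0$ be a function of independent variables and, for each $i$, let $Z_i$ be a function of all but the $i$-th. If $0\le Z-Z_i\le1$ and $\sum_i(Z-Z_i)\le2Z$, then
\[
\PP(|Z-\EE Z|\ge s)\le2\exp\big(-s^2/(4\EE Z+4s)\big),\qquad s>0 .
\]
Condition on the degrees of the two roots and take $Z=M^r(\varnothing,\varnothing)/r$. Let $Z_i$ be the same quantity with the $i$-th subtree deleted. Then $Z-Z_i$ is at most the contribution of the pair containing that subtree in a fixed optimal matching, so the conditions hold. With $s=\EE Z/\log N+(\log N)^3$, the bound is at most $2\exp(-(\log N)^2/8)$. Now sum over pairs of $D$-accessible vertices by means of \eqref{eq:m21}.
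\end{proof}

\section{Proof of Theorem \ref{thm:match}}
In this section and the next we assume (H3). We first show that a matched pair of trees may be replaced by a single pair of vertices. We then treat forests of equal sizes, and finally forests of unequal sizes.

\subsection{Reduction to one pair of vertices}
Fix
\[
\eta=\frac{\alpha-1}{30},\qquad\eta'=\frac{(2-\alpha)\eta}{8},\qquad\kappa=\frac{\rho\eta'}2 ,
\]
and note that $\kappa<1-1/\alpha$. Given $D$, a vertex is \emph{big} if its degree exceeds $D^{1-\eta}$. A \emph{junction} of a common subtree is a vertex $(u,u')$ with both $u$ and $u'$ big. A tree $t$ with $\sigma(t)\le D$ is \emph{$D$-good} if it has the following properties.
\begin{description}
\item[(G1)] Every vertex that is not big satisfies $z(u)\le D^{1-\eta'}$.
\item[(G2)] There are at most $D^{3\eta}$ big vertices, and at most $D^{1+\eta}$ vertices at each depth.
\end{description}

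\begin{lemma}\label{lem:good}
The following hold for large $D$.

(i) The probability that $\sigma(T)\le D$ and $T$ is not $D$-good is at most $CD^{-1-\eta'}$.

(ii) For $m\ge1$, the probability that $T$ and $T'$ are $D$-good and have a common subtree, rooted at their roots, with at least $m$ junctions is at most $D^{-2-3m(\alpha-1)/4}$.

(iii) Let $N\ge D$ satisfy $\log D\ge(\log\log N)^{3/2}$. If $(t,t')$ is $(D,N)$-tame and both trees satisfy (G1), then a common subtree without junctions has at most $D^{1-\kappa}$ vertices.
\end{lemma}

\begin{proof}
If (G1) fails, some vertex of degree at most $D^{1-\eta}$ has two children whose subtrees satisfy $\sigma>D^{1-\eta'}$. By \eqref{eq:m21}, the expected number of such configurations at $D$-accessible vertices is at most
\begin{equation}\label{eq:G1}
CD^{\alpha-1}D^{(1-\eta)(2-\alpha)}D^{-2(1-\eta')}=CD^{-1-6\eta'} .
\end{equation}
The expected number of big $D$-accessible vertices is at most $CD^{-1+2\eta}$, and the generation sizes form a martingale of mean one. The inequalities of Markov and Doob now give (i).

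In (ii), the tree $T'$ must have a big vertex, which has probability at most $CD^{-1+\eta}$. Condition on a $D$-good $T'$, and let $A$ be the set of depths of its big vertices. Then $T$ must have $m$ big vertices with depths in $A$. The probability that it has one is at most $|A|\bar\mu(D^{1-\eta})\le CD^{-\alpha+5\eta}$. Reveal the degrees of $T$ in breadth-first order. After the first such vertex, the degrees revealed at depths in $A$ are still independent with law $\mu$. If $T$ is $D$-good, there are at most $D^{1+4\eta}$ of them. The probability that $m-1$ of that many are big is at most $(CD^{1-\alpha+6\eta})^{m-1}$. Altogether we get $D^{-2}(CD^{1-\alpha+6\eta})^m$, and $1-\alpha+6\eta=-4(\alpha-1)/5$.

In (iii), \eqref{eq:Q} shows that $Q=D^{o(1)}$, uniformly in $N$. Apply Lemma~\ref{lem:size}(ii) with $y=D^{\eta'}$.
\end{proof}

From now on we consider two forests of $K$ and $k\le K$ independent copies of $T$, and we write
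\[
L=\log K,\qquad B_K=\exp(L/\alpha+\sqrt L).
\]
The \emph{scale} of a pair $(t,t')$ is $\sigma(t)\vee\sigma(t')$. Its \emph{class} is the least power of two that is at least its scale. A pair of class $D$ contains a tree with $\sigma>D/2$. By \eqref{eq:basic}, for any matching, however it is chosen,
\begin{equation}\label{eq:count}
\EE[\text{number of matched pairs of class }D]\le CK/D .
\end{equation}

\begin{lemma}\label{lem:large}
Uniformly in $k\le K$ and in the choice of the matching, the pairs of scale larger than $B_K$ have expected total value $o(K)$. In particular, $F$ is finite.
\end{lemma}

\begin{proof}
Fix a class $D>B_K$. Put $N=D^2\ge K$ and $y=(D^\alpha/K)^{1/5}$. By Lemmas~\ref{lem:reg} and \ref{lem:HS} and by \eqref{eq:CS}, the pairs of class $D$ that are not $(D,N)$-tame contribute at most $CK^2D^{3/2}N^{-10}\le C/D$.

Consider the tame pairs that contain vertices $u$ and $u'$ of equal depth with $z(u)\wedge z(u')>D/y$. By \eqref{eq:m21} and \eqref{eq:ztail}, their expected number is at most
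\[
CK^2D^{\alpha-1}(y/D)^{2\alpha}=C(K/D)\,y^{2\alpha-5}\le CK/(Dy),
\]
and each is worth at most $QD$. Every other tame pair is worth at most $Q^4Dy^{-\rho}$, by Lemma~\ref{lem:size}(ii). In view of \eqref{eq:count}, class $D$ contributes at most $CKQ^4y^{-\rho}$ in all.

Now $\log Q\le C(\log\log D)^2$, while $D>B_K$ implies $\log y\ge c\sqrt{\log D}$. The sum over the classes $D>B_K$ is therefore $o(K)$. The remaining pairs contribute at most $CKB_K$ by \eqref{eq:basic}, so $F$ is finite.
\end{proof}

Define
\[
g(l)=\max_{j\in\mathbb N,\ 1\le j\le\e^l}G(j),\qquad I(l)=\int_0^lg(s)\dd s,\qquad l\ge0 .
\]
The function $g$ is non-decreasing and $g\ge1$. Let $\alpha_1=(3\alpha-1)/2>\alpha$, fix $\theta\in(\alpha/\alpha_1,1)$, and put
\[
W(L)=\exp\big((\log L)^{3/2}\big)+\int_1^{\theta L/\alpha}\frac Ll\,g(l)\dd l .
\]
A \emph{marked matching} is a matching among the trees with $\sigma\le B_K$, together with a choice, in each of its pairs, of two vertices $u$ and $u'$ of equal depth. Let $H(K,k)$ be the expected maximum, over marked matchings, of the sum of $F(k_u,k_{u'})$ over the pairs.

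\begin{lemma}\label{lem:reduce}
For large $K$ and all $k\le K$,
\[
F(K,k)\le(1+1/L)H(K,k)+CKW(L).
\]
\end{lemma}

\begin{proof}
Take an optimal matching and, in each of its pairs, a largest common subtree $S$ rooted at the roots. Let $D_*=\exp((\log L)^{3/2})$. The pairs of scale at most $D_*$ contribute at most $CKD_*$ by \eqref{eq:basic}, and those of scale above $B_K$ contribute $o(K)$. Consider the remaining pairs of a given class $D\in(D_*,2B_K]$, and put $N=K$ and $r=D^{1-\kappa}$. In this range Lemma~\ref{lem:good}(iii) applies, and both $Q$ and $L$ are $D^{o(1)}$, uniformly. We first discard three kinds of pairs.

A pair containing a tree that is not $D$-regular is worth at most the size of that tree. By Lemma~\ref{lem:reg} and \eqref{eq:CS}, such pairs contribute at most $K/D$.

Next come the pairs of regular trees that are not $(D,K)$-tame, or are not $(r,K)$-balanced, or consist of good trees and have more than $C_1L/\log D$ junctions in $S$. If $C_1$ is large, then Lemmas~\ref{lem:HS}, \ref{lem:conc} and \ref{lem:good}(ii) show that a given pair can be of this kind with probability at most $3K^{-20}$. There are at most $K^2$ possible pairs, so by \eqref{eq:CS} these contribute at most $1$.

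Third, by Lemmas~\ref{lem:size}(i) and \ref{lem:good}(i), the tame pairs containing a tree that is not $D$-good contribute at most $CKD^{-1-\eta'}\cdot QD\le KD^{-\eta'/2}$.

In a remaining pair, delete the junctions from $S$. Each component that is left has at most $r$ vertices, by Lemma~\ref{lem:good}(iii). Apart from the component of the root, each is rooted at a pair of children of a junction. As the pair is balanced,
\[
\#S\le r+\sum_{\text{junctions}}\big(1+M^r(u,u')\big)\le(1+1/L)\sum_{\text{junctions}}F(k_u,k_{u'})+D^{1-\kappa/2}.
\]
By \eqref{eq:count}, the last term contributes at most $CKD^{-\kappa/2}$. Summed over $D$, this and the three discarded kinds give $O(K)$.

The pairs with exactly one junction, taken over all classes together, form a marked matching. They contribute at most $(1+1/L)H(K,k)$.

There remain the pairs with two or more junctions. Write $l=\log D$. If $l\le\theta L/\alpha-1$, we use $F(k_u,k_{u'})\le Dg(l)$ and \eqref{eq:count} to bound their contribution by $CK(L/l)g(l)$. These bounds sum to at most $CKW(L)$. If $l>\theta L/\alpha-1$, then Lemma~\ref{lem:good}(ii) with $m=2$ bounds their contribution by
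\[
K^2D^{-1-\alpha_1}\cdot QD\le CQK^{2-\theta\alpha_1/\alpha}\le K^{1-c},
\]
and there are $O(L)$ such classes.
\end{proof}

\subsection{Forests of equal sizes}
The function $F$ is symmetric by (H3). It is also superadditive, since matchings between disjoint subforests can be combined. Hence, for integers $x,y\ge1$,
\begin{equation}\label{eq:sym}
2F(x,y)\le F(x+y,x+y)\le(x+y)\,g(\log(x+y)).
\end{equation}
Likewise $F(x,x)\ge\lfloor x/j\rfloor F(j,j)$ for every integer $j\ge1$. So for $0<\varepsilon<1$ and real $x\ge1/\varepsilon$,
\begin{equation}\label{eq:super}
F(x,x)\ge(1-\varepsilon)x\,g(\log(\varepsilon x)).
\end{equation}

\begin{lemma}\label{lem:rec}
As $K\to\infty$,
\[
(\beta-o(1))\,I(L/\alpha-2\sqrt L)\le G(K)\le(\beta+o(1))\,I(L/\alpha+2\sqrt L)+CW(L).
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1/2)$ and put $x_j=\e^{\varepsilon j}$. By \eqref{eq:bertoin},
\begin{equation}\label{eq:cell}
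\PP(x_j<\Delta(T)\le x_{j+1})\sim\beta(1-\e^{-\varepsilon})/x_j,\qquad j\to\infty .
\end{equation}
We sum over these intervals, use that $g$ is monotone and that $I$ is unbounded, and let $\varepsilon\to0$. This shows that, for every fixed $s\ge0$,
\begin{equation}\label{eq:mean}
\EE\big[\Delta(T)\,g(s+\log\Delta(T));1\le\Delta(T)\le B_K\big]\le(\beta+o(1))\,I(L/\alpha+2\sqrt L).
\end{equation}
Let $f_\varepsilon(x)=xg(\log(2x/\varepsilon))$, with $f_\varepsilon(0)=0$. For $y\le x$, distinguishing the cases $y\ge\varepsilon x$ and $y<\varepsilon x$ in \eqref{eq:sym} gives $2F(x,y)\le(1+\varepsilon)(f_\varepsilon(x)+f_\varepsilon(y))$. Therefore
\[
H(K,K)\le(1+\varepsilon)K\,\EE[f_\varepsilon(\Delta(T));\Delta(T)\le B_K].
\]
The upper bound follows from \eqref{eq:mean} and Lemma~\ref{lem:reduce}.

For the lower bound, say that $t$ has \emph{type} $(j,h)$ if $x_j<\Delta(t)\le x_{j+1}$ and $h(t)=h$. We use only those $j$ with $j\ge j_0$ and $x_j\le\exp(L/\alpha-\sqrt L)$, where $j_0$ is a large constant. Match as many pairs of equal type as possible, looking only at the types. If type $(j,h)$ has probability $p_{j,h}$, then the number of its pairs is the minimum of two independent binomial variables, and has mean at least $Kp_{j,h}-\sqrt{Kp_{j,h}}$. By \eqref{eq:m21}, $p_{j,h}\le m_{x_{j+1}}^h\bar\mu(x_j)$. Hence, uniformly in our range of $j$,
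\[
\sum_h\sqrt{Kp_{j,h}}\le C\frac K{x_j}\Big(\frac{x_j^\alpha}K\Big)^{1/2}=o(K/x_j).
\]
By \eqref{eq:cell}, the expected number of pairs with a given $j$ is thus at least $(1-\varepsilon)\beta(1-\e^{-\varepsilon})K/x_j$.

In each such pair, identify the two paths from the root to the hub, and match $\lfloor x_j\rfloor$ subtrees at each hub optimally. By Lemma~\ref{lem:hub}(iii), this is at least as good as matching unconditioned forests from which the trees with $\Delta>x_j$ have been removed. Since $B_{\lfloor x_j\rfloor}\le x_j$, Lemma~\ref{lem:large} and \eqref{eq:super} show that the conditional expected value of the pair is at least
\[
F(x_j,x_j)-\varepsilon x_j\ge(1-2\varepsilon)\,x_j\,g(\varepsilon j+\log\varepsilon).
\]
Summing over $j$ and then letting $\varepsilon\to0$ gives the lower bound.
\end{proof}

To solve these inequalities we need some properties of $\cE$. The ratio of its terms of indices $j$ and $j-1$ is $x/(j\alpha^j)$, which drops by a factor of at least $\alpha$ when $j$ increases by one. The terms therefore decay at a Gaussian rate on both sides of the largest one, whose index is $j_x=(\log x-\log\log x)/\log\alpha+O(1)$. So $\cE(x)$ is comparable to its largest term, and $x\cE'(x)/\cE(x)=j_x+O(1)$. It follows that, for fixed $b>0$,
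\begin{equation}\label{eq:E}
\cE(bx)=\cE(x)\,x^{\log b/\log\alpha+o(1)},\qquad\cE(x+O(\sqrt x))\sim\cE(x).
\end{equation}
With $X=\log x$, Stirling's formula applied to the largest term gives
\begin{equation}\label{eq:logE}
\log\cE(x)=\frac{X^2}{2\log\alpha}-\frac{X\log X}{\log\alpha}+\Big(\frac{1+\log\log\alpha}{\log\alpha}-\frac12+o(1)\Big)X .
\end{equation}
Finally, the equation satisfied by $\cE$ can be written as
\begin{equation}\label{eq:intE}
b\int_0^x\cE(bl)\dd l=\cE(\alpha bx)-1 .
\end{equation}

\begin{lemma}\label{lem:solve}
As $K\to\infty$, we have $g(L)=\cE(\beta L)L^{o(1)}$, $W(L)=o(g(L))$ and
\[
G(K)\sim g(L)\sim\beta I\big(L/\alpha+O(\sqrt L)\big).
\]
In particular, $g(L+s)\sim g(L)$ for every fixed $s$.
\end{lemma}

\begin{proof}
Let $b<b'<\beta$. By Lemma~\ref{lem:rec}, \eqref{eq:E} and \eqref{eq:intE}, there is $L_0$ such that all real $L\ge L_0$ satisfy
\[
g(L)\ge b'I(L/\alpha-3\sqrt L)\qquad\text{and}\qquad b'\int_0^{L/\alpha-3\sqrt L}\cE(bl)\dd l\ge\cE(bL).
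\]
A bound $g(l)\ge c\,\cE(bl)$ on $[0,L_0]$ thus extends to $[0,\infty)$, by induction over unit intervals.

Now let $b>b'>\beta$. The upper bound in Lemma~\ref{lem:rec} is non-decreasing in $L$ once $\beta+o(1)$ is replaced by $b'$. Hence $g(L)\le b'I(L/\alpha+2\sqrt L)+CW(L)$ for large $L$. Suppose that $g(l)\le A\,\cE(bl)$ on $[0,L-1]$, where $A\ge1$. Integrating the series term by term, we find that for large $L$
\begin{equation}\label{eq:W}
W(L)\le\exp\big((\log L)^{3/2}\big)+AL\log L+CA\int_0^{\theta L/\alpha}\cE(bl)\dd l\le CA\,\cE(\theta bL).
\end{equation}
By \eqref{eq:E} and \eqref{eq:intE}, it follows that $g(L)\le A(b'/b+o(1))\cE(bL)$, where the $o(1)$ does not depend on $A$. The same induction now shows that $g(l)\le A\,\cE(bl)$ on $[0,\infty)$ for some $A$.

Letting $b\to\beta$ from both sides and using \eqref{eq:E}, we conclude that $g(L)$ and $I(L/\alpha)$ are both $\cE(\beta L)L^{o(1)}$. Then \eqref{eq:W} gives $W(L)=o(I(L/\alpha))$. Furthermore, for any fixed $s>0$,
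\[
I(L/\alpha+s\sqrt L)-I(L/\alpha-s\sqrt L)\le2s\sqrt L\,g(L/\alpha+s\sqrt L)=\cE(\beta L)L^{-1/2+o(1)}=o(I(L/\alpha)).
\]
Lemma~\ref{lem:rec} now yields $G(K)\sim\beta I(L/\alpha)$. The right-hand side increases to infinity, so $g(L)$ has the same asymptotics.
\end{proof}

\subsection{Forests of unequal sizes}
Inequality \eqref{eq:sym} only gives $F(K,k)\le(\frac12+o(1))(K+k)g(L)$. The next lemma shows that the surplus trees of the larger forest are asymptotically worthless. Their hubs cannot all meet hubs of the other forest at the same depth, so a fixed fraction of any advantage is lost at each step of the recursion.

\begin{lemma}\label{lem:off}
For every $p>1$,
\[
q:=\limsup_{K\to\infty}\max_{0\le k\le K}\frac{F(K,k)-pk\,g(L)}{Kg(L)}=0 .
\]
\end{lemma}

\begin{proof}
Clearly $0\le q\le1$, and the numerator is non-positive when $k\ge K/p$. We may therefore restrict attention to $k\le K/p$. Let $f(x)=xg(\log x)$ for $x\ge1$, with $f(0)=0$, and fix $\varepsilon>0$. For all integers $x,y\ge0$,
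\begin{equation}\label{eq:line}
F(x,y)\le(q+\varepsilon)f(x)+(p+\varepsilon)f(y)+C_\varepsilon .
\end{equation}
Indeed, $F(x,y)\le f(y)$ if $y\ge x$. If $y<x$ and $x$ is large, then $F(x,y)\le(q+\varepsilon/2)f(x)+py\,g(\log x)$. The last term is at most $\varepsilon f(x)/2$ when $y\le\varepsilon x/(2p)$. Otherwise it is at most $(p+\varepsilon)f(y)$, by Lemma~\ref{lem:solve}.

Given a marked matching, define the \emph{loss} of a tree $t$ with $\sigma(t)\le B_K$ to be $f(\Delta(t))-f(k_u)$ if $u$ is its marked vertex, and $f(\Delta(t))$ if it is unmatched. If its hub is not marked, then its loss is at least $f(\gamma(t))$. Let $\Lambda$ be the least total loss of a marked matching, summed over both forests. By \eqref{eq:mean} and Lemma~\ref{lem:solve}, $\EE[f(\Delta(T));\sigma(T)\le B_K]\le(1+o(1))g(L)$. Since $p\ge q$, \eqref{eq:line} gives
\begin{equation}\label{eq:Hloss}
H(K,k)\le\big(qK+pk+2\varepsilon K+o(K)\big)g(L)-q\,\EE\Lambda .
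\end{equation}

We claim that $\EE\Lambda\ge c_pKg(L)$ for large $K$, where $c_p>0$ does not depend on $\varepsilon$ or $k$. Put $x_j=2^{j/(\alpha-1)}$ and $A_j=(2^{j-1},2^j]$. Call $t$ \emph{$j$-ambiguous} if $\hgt(t)>2^{j-1}$ and $\gamma(t)<\delta x_j$. By Lemma~\ref{lem:hub}(i), $\PP(h(T)\in A_j)\ge c/x_j$ for large $j$. Using Lemma~\ref{lem:hub}(ii), we can then choose $\delta>0$ and $j_0$, depending on $p$, with the following property. For $K$ large, $j\ge j_0$ and $x_j\le K^{1/\alpha}$,
\begin{equation}\label{eq:surplus}
(K-k)\PP(h(T)\in A_j)-K\,\PP(\sigma(T)>B_K)-2K\,\PP(T\text{ is $j$-ambiguous})\ge cK/x_j .
\end{equation}

Take a marked matching that attains $\Lambda$. Consider the trees $t$ of the first forest with $\sigma(t)\le B_K$ and $h(t)\in A_j$. Remove those that are $j$-ambiguous, those whose partner is $j$-ambiguous, and those whose partner $t'$ has $h(t')\in A_j$. The expected number that remain is at least the left-hand side of \eqref{eq:surplus}.

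Let $t$ be a tree that remains. If its hub is not marked, then its loss is at least $f(\delta x_j)$. If its hub is marked, then its partner $t'$ is marked at a depth in $A_j$. So $\hgt(t')>2^{j-1}$ and the hub of $t'$ is not marked, whence the loss of $t'$ is at least $f(\delta x_j)$. The sets $A_j$ are disjoint, so no loss is counted twice. Therefore
\[
\EE\Lambda\ge c\,\delta K\sum_{j\ge j_0,\ x_j\le K^{1/\alpha}}g(\log(\delta x_j))\ge cK\big(I(L/\alpha-C)-C\big),
\]
and the claim follows from Lemma~\ref{lem:solve}.

Insert the claim in \eqref{eq:Hloss}, and apply Lemma~\ref{lem:reduce} with $W(L)=o(g(L))$. We obtain $q\le\max\{0,\,q+2\varepsilon-c_pq\}$. As $\varepsilon$ is arbitrary, $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:match}]
Finiteness is part of Lemma~\ref{lem:large}. Slow variation and \eqref{eq:G} are contained in Lemma~\ref{lem:solve}. The upper bound in \eqref{eq:min} follows from Lemma~\ref{lem:off} on letting $p\downarrow1$. For the lower bound, $F(K,k)\ge kG(k)$, and $G(k)\sim G(K)$ uniformly over $\varepsilon K\le k\le K$. When $k<\varepsilon K$, the term $kG(K)$ is itself at most $\varepsilon KG(K)$.
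\end{proof}

\section{Proof of Theorem \ref{thm:limit}}
Throughout this section,
\[
N=n,\qquad D=n^{1/\alpha}\log n,\qquad r=D^{1-\kappa}.
\]
We begin by transferring our estimates to the conditioned trees.

\begin{lemma}\label{lem:cond}
With probability tending to one, the pair $(\tau_n,\tau'_n)$ is $(D,n)$-tame and $(r,n)$-balanced, both trees satisfy (G1), and no common subtree has two junctions.
\end{lemma}

\begin{proof}
By \eqref{eq:duq}, we may work on the event $\sigma(\tau_n)\vee\sigma(\tau'_n)\le D$. By \eqref{eq:llt}, conditioning both trees multiplies probabilities by at most $Cn^4$. The first two properties thus follow from Lemmas~\ref{lem:reg}, \ref{lem:HS} and \ref{lem:conc}.

For the other two we use the following consequence of \eqref{eq:llt}. Suppose that we count configurations in $T$ that include a vertex $v$ of degree larger than $y$, and that do not depend on the subtrees at the children of $v$. Given the rest of the tree, these subtrees make $\#T$ equal to $n$ with probability at most $Cy^{-\alpha}$. So the expected count in $\tau_n$ is at most $CD^{1+\alpha}y^{-\alpha}$ times the expected count in $T$.

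Put $y=D^{1-\eta'}$. In the configurations counted in \eqref{eq:G1}, specify in addition a vertex $v$ of the second subtree that has degree larger than $y$ and is $y$-accessible within that subtree. Such a vertex exists, and by \eqref{eq:m21} the bound \eqref{eq:G1} remains valid. Hence (G1) fails for $\tau_n$ with probability at most
\[
CD^{1+\alpha}y^{-\alpha}D^{-1-6\eta'}\le CD^{-4\eta'}.
\]

Next put $y=D^{1-\eta}$ and $A=(y,D]$. By \eqref{eq:two}, the mean of $N_d(A,A)$ in $\tau_n$ is at most
\[
CD^{1+2\alpha}y^{-3\alpha}m_D^{d/2}\le CD^{1-\alpha+6\eta}m_D^{d/2}.
\]
Embeddings of trees preserve distances, so two junctions at distance $d$ force $N_d(A,A)\ge1$ in both trees. By independence, the probability that this happens for some $d$ is at most
\[
CD^{2-2\alpha+12\eta}\sum_{d\ge1}m_D^d\le CD^{1-\alpha+12\eta}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
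Write $\Delta=\Delta(\tau_n)$ and $\Delta'=\Delta(\tau'_n)$. We work on the event of Lemma~\ref{lem:cond} and, by \eqref{eq:duq}, we may also assume that $\Delta\wedge\Delta'\ge n^{1/\alpha}/\log n$.

By Lemma~\ref{lem:good}(iii), a common subtree without a junction has at most $r$ vertices. If it has one junction $(u,u')$, then each branch at that junction has at most $r$ vertices. At most two of these branches contain the parent of $u$ or the parent of $u'$, and the others are rooted at pairs of children. The subtree therefore has at most $1+2r+M^r(u,u')$ vertices. Since the pair is balanced,
\begin{equation}\label{eq:up}
\LCS(\tau_n,\tau'_n)\le(1+o(1))F(\Delta,\Delta')+o(n^{1/\alpha}).
\end{equation}
Conversely, put $K=\Delta\wedge\Delta'$ and apply \eqref{eq:lowerM} at the two hubs. This gives
\begin{equation}\label{eq:low}
\LCS(\tau_n,\tau'_n)\ge(1-o(1))F^r(K,K)-o(n^{1/\alpha}).
\end{equation}

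We check that $F(K,K)-F^r(K,K)=o(K)$, uniformly over integers $K\in[n^{1/\alpha}/\log n,D]$. Pairs of scale above $B_K$ contribute $o(K)$, by Lemma~\ref{lem:large}. Pairs of smaller scale that are not $(D,n)$-tame contribute at most $CK^2D^{3/2}n^{-10}=o(1)$, by \eqref{eq:CS}. Every other pair is worth at most $QB_K\le D^{1/\alpha+o(1)}\le r$, and so is unaffected by the truncation.

By \eqref{eq:duq} and Theorem~\ref{thm:match}, both $F(\Delta,\Delta')$ and $F(K,K)$ are asymptotic in probability to $(\Delta\wedge\Delta')G(n^{1/\alpha})$. Together with \eqref{eq:up} and \eqref{eq:low}, this proves the first assertion. The second follows from \eqref{eq:duq} and independence. Finally, \eqref{eq:expansion} is obtained from \eqref{eq:G} by substituting $X=\ell+\log\beta-\log\alpha$ in \eqref{eq:logE}.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}
We now drop (H3). Fix $0<\theta_1<\theta_2<1/\alpha$. If $\alpha=\alpha'$, put $A=1$. If $\alpha<\alpha'$, choose an integer $A$ so large that
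\[
\theta_2A_*<A-1,\qquad\text{where }A_*=\alpha A+1/(\alpha-1).
\]
For $x$ a power of two, consider $x^A$ independent copies of $T$ and $x$ independent copies of $T'$. Discard the copies of $T'$ with $\Delta>x$ and, when $\alpha=\alpha'$, also the copies of $T$ with $\Delta>x$. Let $x\varphi(x)$ be the expected largest value of a matching between the trees that remain. Every pair is worth at least one, so $\varphi\ge c$.

\begin{lemma}\label{lem:step}
Consider $K$ independent copies of $T$ and $k$ independent copies of $T'$. Call a power of two $x$ \emph{admissible} if it exceeds a suitable constant and
\[
x^\alpha\le K\wedge k\quad\text{(when $\alpha=\alpha'$)},\qquad 2kx^{A_*}\le K\quad\text{(when $\alpha<\alpha'$)}.
\]
For each admissible $x$ there is a matching of expected value at least $c(K\wedge k)\varphi(x)$. The copies of $T'$ that it uses satisfy $x<\Delta\le2x$, and so do the copies of $T$ when $\alpha=\alpha'$. The matchings for different $x$ use disjoint sets of trees.
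\end{lemma}

\begin{proof}
Suppose first that $\alpha=\alpha'$. For each $h\le x^{\alpha-1}$, pair as many trees as possible among those with $x<\Delta\le2x$ and hub at depth $h$. By Lemma~\ref{lem:hub}(i), their numbers in the two forests are independent binomial variables with means at least $c(K\wedge k)x^{-\alpha}\ge c$. The mean of their minimum is then at least a constant multiple of $(K\wedge k)x^{-\alpha}$. Summing over $h$, we obtain at least $c(K\wedge k)/x$ pairs on average. By Lemma~\ref{lem:hub}(iii), each has conditional expected value at least $x\varphi(x)$.

Suppose next that $\alpha<\alpha'$. Reserve for each copy of $T'$ its own group of $\lfloor K/k\rfloor\ge x^{A_*}$ copies of $T$. By Lemma~\ref{lem:hub}(i), with probability at least $c/x$ the copy of $T'$ has $x<\Delta\le2x$ and its hub has some depth $h\le x$. By \eqref{eq:slack}, with probability at least $cx^{-A_*}$ a copy of $T$ reaches depth $h$ and its first vertex at that depth has more than $x^A$ children. So the group contains such a copy with probability at least $c$, and we choose the first one. The subtrees at those children are independent copies of $T$. By Lemma~\ref{lem:hub}(iii), the pair again has conditional expected value at least $x\varphi(x)$.
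\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $N=n$ and $D=n^{1/\alpha}\log n$. The first paragraph of the proof of Lemma~\ref{lem:cond} does not use (H3). It shows that, for any deterministic $r\ge1$, the pair $(\tau_n,\tau'_n)$ is $(D,n)$-tame and $(r,n)$-balanced with probability tending to one. The upper bound then follows from Lemma~\ref{lem:size}(i) and \eqref{eq:Q}.

For the lower bound, apply Lemma~\ref{lem:step} with $k=2^j$ and $K=k^A$. For large $j$, every $x=2^i$ with $\theta_1j\le i\le\theta_2j$ is admissible and satisfies $2x\le k$. Hence
\[
\varphi(2^j)\ge c\sum_{\theta_1j\le i\le\theta_2j}\varphi(2^i).
\]
The non-decreasing function $\psi(s)=\inf_{j\ge s}\varphi(2^j)$ therefore satisfies $\psi(s)\ge cs\,\psi(\theta_1s)$ for large $s$. Iterating this until the argument is bounded, we get
\begin{equation}\label{eq:phi}
\log\varphi(x)\ge(1-o(1))\frac{(\log\log x)^2}{2\log(1/\theta_1)},\qquad x\to\infty .
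\end{equation}

Now let $x$ be the power of two in $(n^\delta,2n^\delta]$ and put $r=x^4$, where $\delta\in(0,1/10)$ is small. Then, for large $n$, $x$ is admissible whenever $Kn^{-1/\alpha}$ and $kn^{-1/\alpha'}$ lie in $[1/\log n,\log n]$. By \eqref{eq:basic}, truncation at $r$ lowers the expected value of the matching of Lemma~\ref{lem:step} by at most
\[
k\,\EE[\#T';\sigma(T')\le2x,\ \#T'>r]\le Ck/x=o(K\wedge k).
\]
Thus $F^r(K,k)\ge c(K\wedge k)\varphi(x)$ in this range of $K$ and $k$. By \eqref{eq:duq}, the two maximal degrees lie in this range with probability tending to one. Since the pair is balanced and $r(\log n)^3=o(n^{1/\alpha'}/\log n)$, inequality \eqref{eq:lowerM} at the two hubs gives
\[
\LCS(\tau_n,\tau'_n)\ge c\,\big(\Delta(\tau_n)\wedge\Delta(\tau'_n)\big)\varphi(x).
\]
Finally, $\log\log x\sim\log\log n$, and $\theta_1$ may be taken arbitrarily close to $1/\alpha$. The lower bound now follows from \eqref{eq:phi}.
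\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous} D.~Aldous. On the largest common subtree of random leaf-labeled binary trees. \emph{SIAM J. Discrete Math.}, 36:299--314, 2022.

\bibitem{ABDK} O.~Angel, C.~Atamanchuk, A.~Brandenberger, S.~Donderwinkel, and R.~Khanfir. The largest common subtree of two random trees. arXiv:2601.00119, 2026.

\bibitem{UA} J.~B\"aumler, C.~Kerriou, B.~Lodewijks, J.~Martin, E.~Powierski, M.~Z. R\'acz, and A.~Sridhar. On the largest common subtree of uniform attachment trees. arXiv:2609.30098, 2026.

\bibitem{Bertoin} J.~Bertoin. On the maximal offspring in a critical branching process with infinite variance. \emph{J. Appl. Probab.}, 48:576--582, 2011.

\bibitem{dB} N.~G. de~Bruijn. On Mahler's partition problem. \emph{Indag. Math.}, 10:210--220, 1948.

\bibitem{BMS} D.~Bryant, A.~McKenzie, and M.~Steel. The size of a maximum agreement subtree for random binary trees. In \emph{Bioconsensus}, pages 55--65. Amer. Math. Soc., 2003.

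\bibitem{BS} T.~Budzinski and D.~S\'enizergues. Maximum agreement subtrees and H\"older homeomorphisms between Brownian trees. \emph{J. \'Ec. polytech. Math.}, 11, 2024.

\bibitem{Duq} T.~Duquesne. A limit theorem for the contour process of conditioned Galton--Watson trees. \emph{Ann. Probab.}, 31:996--1027, 2003.

\bibitem{Dwass} M.~Dwass. The total progeny in a branching process and a related random walk. \emph{J. Appl. Probab.}, 6:682--686, 1969.

\bibitem{IL} I.~A. Ibragimov and Yu.~V. Linnik. \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, 1971.

\bibitem{Khanfir} R.~Khanfir. The Horton--Strahler number of Galton--Watson trees with possibly infinite variance. Preprint, 2023.

\bibitem{LPP} R.~Lyons, R.~Pemantle, and Y.~Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.}, 23:1125--1138, 1995.

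\bibitem{Mahler} K.~Mahler. On a special functional equation. \emph{J. London Math. Soc.}, 15:115--123, 1940.

\bibitem{MR} C.~McDiarmid and B.~Reed. Concentration for self-bounding functions and an inequality of Talagrand. \emph{Random Structures Algorithms}, 29:549--557, 2006.

\bibitem{Slack} R.~S. Slack. A branching process with mean one and possibly infinite variance. \emph{Z. Wahrsch. Verw. Gebiete}, 9:139--145, 1968.

\end{thebibliography}
\end{document}
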